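\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\la}{\lambda}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Smith Normal Form by Removing Hooks]{Smith Normal Form of the Bessenrodt--Stanley Matrix by Removing Hooks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bessenrodt and Stanley attached to each partition a matrix of generating functions for skew diagrams and found its Smith normal form over a polynomial ring. We prove their theorem by repeating one step of Gaussian elimination. The bottom right entry of the matrix is~1, and pivoting on it leaves a monomial times the matrix of the partition with its innermost diagonal hook removed. The same step proves the rectangular version. Unlike the triangular factorization of Miller and Stanton, the argument needs no auxiliary generating functions.
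\end{abstract}

\maketitle

The matrices of this paper go back to Berlekamp \cite{berl} and to Carlitz, Roselle, and Scoville \cite{crs}, who studied arrays of lattice path numbers having determinant~1. Bessenrodt and Stanley \cite{bs} replaced the numbers by polynomials in many variables and showed that the resulting matrices have a Smith normal form (SNF) made of monomials. They gave two proofs, one by Inclusion-Exclusion and one by removing a square at a time from a partition. Di Francesco \cite{df} related the polynomials to the octahedron recurrence, and Waring \cite{war} treated the numerical determinant by nonintersecting paths. The simplest earlier proof of the SNF that we know is due to Miller and Stanton \cite[\S5]{ms}, who factor the matrix using two further families of generating functions.

Here we observe that (a) up to a scalar factor, the matrices are closed under pivoting on the bottom right entry, and (b) this is seen by asking whether a subpartition contains one particular square. The theorem then follows by induction, for square and rectangular matrices alike. No result from the papers above is used. A note after the proof says what is borrowed from them and what is saved.

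We keep the notation of \cite{bs}. A partition $\la$ is viewed as its set of squares $(u,v)$, where $u$ is the row and $v$ the column. Each square carries an indeterminate $x_{uv}$, and we work over
$$R=\zz[x_{uv} : (u,v)\in\la].$$
For $i,j\geq1$ put
$$\la(i,j)=\{(u,v)\in\la : u\geq i,\ v\geq j\}.$$
A \emph{subpartition} of $\la(i,j)$ is a subset that is closed under moving up or left within $\la(i,j)$. Define
$$P_{ij}=\sum_{\mu}\ \prod_{(u,v)\in\la(i,j)\setminus\mu}x_{uv},
\qquad
A_{ij}=\prod_{(u,v)\in\la(i,j)}x_{uv},$$
the sum being over all subpartitions $\mu$ of $\la(i,j)$. If $(i,j)\notin\la$, then $\la(i,j)$ is empty and $P_{ij}=A_{ij}=1$.

Let $\rho$ be the \emph{rank} of $\la$, that is, the number of squares $(k,k)$ in $\la$. The matrix to be studied is
$$M=(P_{ij})_{1\leq i,j\leq\rho+1}.$$
For example, let $\la=(3,3)$, with variables $a,b,c$ along the first row and $d,e,f$ along the second. Then $\rho=2$ and
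$$M=\left[\begin{array}{ccc}
P_{11} & P_{12} & 1+f+cf\\
1+f+ef+def & 1+f+ef & 1+f\\
1&1&1
\end{array}\right],$$
where
\begin{align*}
P_{12}&=1+f+cf+ef+cef+bcef,\\
P_{11}&=P_{12}+def+cdef+bcdef+abcdef.
\end{align*}

As in \cite{bs}, an SNF of a square matrix over $R$ is a diagonal matrix, obtained by multiplying on both sides by matrices invertible over $R$, in which each diagonal entry is a multiple of the next. Since $A_{k+1,k+1}$ divides $A_{kk}$, the following result gives an SNF of $M$. A triangular matrix is \emph{unitriangular} if its diagonal entries are all~1.

\begin{theorem}[{\cite[Theorem 1]{bs}}]\label{thm:snf}
There exist matrices $U$ and $V$ over $R$, with $U$ upper unitriangular and $V$ lower unitriangular, for which
$$UMV=\diag(A_{11},A_{22},\dots,A_{\rho+1,\rho+1}).$$
Consequently $\det M=A_{11}A_{22}\cdots A_{\rho\rho}$.
\end{theorem}

The matrix is called $M(1,1)$ in \cite{bs}. The other matrices $M(i,j)$ considered there are the matrices $M$ of the partitions $\la(i,j)$, so they are covered as well.

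The proof rests on one identity. Suppose that $(r,s)$ is the last square of $\la$ on its diagonal. Then $\la(r,s)$ is a hook, and deleting it from $\la$ leaves a partition $\nu$. A superscript $\nu$ will mark objects formed from $\nu$ instead of $\la$, each square keeping its variable.

\begin{theorem}\label{thm:hook}
Let $(r,s)\in\la$ and $(r+1,s+1)\notin\la$, and put $\nu=\la\setminus\la(r,s)$. For all $i\leq r$ and $j\leq s$ we have $A_{ij}=A_{rs}A^\nu_{ij}$ and
\begin{equation}\label{eq:hook}
P_{ij}=P_{i,s+1}\,P_{r+1,j}+A_{rs}\,P^\nu_{ij}.
\end{equation}
\end{theorem}

Let us first see this in the example. Take $(r,s)=(2,2)$, so that $A_{rs}=ef$ and $\nu=(3,1)$. Subtracting $P_{i3}P_{3j}$ from $P_{ij}$ for $i,j\leq2$ leaves
$$ef\left[\begin{array}{cc}
(1+c+bc)(1+d)+abcd & 1+c+bc\\
1+d & 1
\end{array}\right]=ef\cdot M^\nu .$$
The same operation on $M^\nu$ leaves $abcd$. Thus we arrive at the SNF $\diag(abcdef,ef,1)$.

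\begin{figure}[ht]
\setlength{\unitlength}{5.5mm}
\begin{picture}(19,6.2)
\multiput(0,0)(11,0){2}{\begin{picture}(8,6)
\put(0,6){\line(1,0){8}}
\put(0,0){\line(0,1){6}}
\put(8,5){\line(0,1){1}}
\put(7,5){\line(1,0){1}}
\put(7,4){\line(0,1){1}}
\put(6,4){\line(1,0){1}}
\put(6,3){\line(0,1){1}}
\put(3,3){\line(1,0){3}}
\put(3,1){\line(0,1){2}}
\put(2,1){\line(1,0){1}}
\put(2,0){\line(0,1){1}}
\put(0,0){\line(1,0){2}}
\put(2.5,3.5){\circle*{0.25}}
\end{picture}}
\put(2,1){\line(0,1){3}}
\put(2,4){\line(1,0){4}}
\put(3,5){\makebox(0,0){\scriptsize $\nu(i,j)$}}
\put(4.3,3.5){\makebox(0,0){\scriptsize $\la(r,s)$}}
\put(14,3){\line(0,1){3}}
\put(11,3){\line(1,0){3}}
\put(12.5,4.7){\makebox(0,0){\scriptsize in $\mu$}}
\put(16,4.7){\makebox(0,0){\scriptsize $\la(i,s+1)$}}
\put(12.5,2){\makebox(0,0){\scriptsize $\la(r+1,j)$}}
\end{picture}
\caption{The diagram $\la(i,j)$ when the marked square $(r,s)$ is not in $\mu$ (left) and is in $\mu$ (right)}
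\label{fig:cases}
\end{figure}

\medskip
\textbf{Proof of Theorem~\ref{thm:hook}.}
The set $\la(i,j)$ is the disjoint union of $\la(r,s)$ and $\nu(i,j)$, so $A_{ij}=A_{rs}A^\nu_{ij}$. Now let $\mu$ be a subpartition of $\la(i,j)$; see Figure~\ref{fig:cases}.

If $(r,s)\notin\mu$, then $\mu$ misses all of $\la(r,s)$. These $\mu$ are exactly the subpartitions of $\nu(i,j)$, and they contribute $A_{rs}P^\nu_{ij}$.

If $(r,s)\in\mu$, then $\mu$ contains the rectangle with corners $(i,j)$ and $(r,s)$. Because $(r+1,s+1)\notin\la$, the rest of $\la(i,j)$ consists of $\la(i,s+1)$ and $\la(r+1,j)$, which share no row or column. So $\mu$ is the rectangle together with an arbitrary subpartition of each, and these $\mu$ contribute $P_{i,s+1}P_{r+1,j}$. $\ \Box$

\medskip
\textbf{Proof of Theorem~\ref{thm:snf}.}
Induct on $\rho$. If $\rho=0$ then $M=[1]$. Otherwise apply Theorem~\ref{thm:hook} with $r=s=\rho$, so that $\nu$ has rank $\rho-1$. Split off the last row and column of $M$ by writing $M=\left[\begin{smallmatrix}X&y\\ z&1\end{smallmatrix}\right]$. Equation~\eqref{eq:hook} says that $X-yz=A_{rs}M^\nu$. Hence
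\begin{equation}\label{eq:pivot}
\begin{bmatrix}I&-y\\0&1\end{bmatrix}
\begin{bmatrix}X&y\\z&1\end{bmatrix}
\begin{bmatrix}I&0\\-z&1\end{bmatrix}
=\begin{bmatrix}A_{rs}M^\nu&0\\0&1\end{bmatrix}.
\end{equation}
By induction, $U^\nu M^\nu V^\nu=\diag(A^\nu_{11},\dots,A^\nu_{\rho\rho})$ with $U^\nu$ upper and $V^\nu$ lower unitriangular. Multiply \eqref{eq:pivot} by $\diag(U^\nu,1)$ on the left and by $\diag(V^\nu,1)$ on the right. The left side becomes $UMV$ with $U$ upper and $V$ lower unitriangular. The right side becomes $\diag(A_{11},\dots,A_{\rho\rho},1)$, since $A_{rs}A^\nu_{kk}=A_{kk}$. $\ \Box$

\medskip
\textsc{Note.}
Sorting the order ideals of a poset by whether they contain a given element is a standard device. The second proof in \cite{bs} uses it to obtain \eqref{eq:hook} when $\la(r,s)$ is a single square, and it makes the pivot \eqref{eq:pivot} when $\la$ is a rectangle. In general, however, the square removed there has a variable that multiplies only some of the rows or columns. This leads to several cases and to a modification of the transforming matrices. The point of the present proof is to remove the whole hook next to the pivot, which makes the factor a scalar. The same hooks occur as the forced paths in Waring's evaluation of the determinant \cite{war}.

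Miller and Stanton \cite[Theorem 3]{ms} obtain Theorem~\ref{thm:snf} from the formula
\begin{equation}\label{eq:ms}
P_{ij}=\sum_{k=\max(i,j)}^{\rho+1}B_{ik}\,A_{kk}\,C_{kj},
\end{equation}
where $B_{ik}$ and $C_{kj}$ are generating functions for the skew shapes of the regions $\{(u,v)\in\la: i\leq u<k\leq v\}$ and $\{(u,v)\in\la: j\leq v<k\leq u\}$. They justify it by a picture. To check it one finds where the boundary of $\mu$ crosses the diagonal, cuts the skew shape there into three pieces, and verifies for every $k$ that the pieces can be chosen independently. The product in \eqref{eq:hook}, for $r=s=\rho$, is just the last term $k=\rho+1$ of \eqref{eq:ms}. In that term the middle piece is empty and the outer factors are entries of $M$. We never need to identify the other terms, because their sum is a monomial times an entry of $M^\nu$. So the regions, their generating functions and the sum over $k$ all drop out. The gain is in the proof only: unwinding our induction leads back to their factorization.

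\medskip
We turn to rectangular matrices. Miller and Stanton handle these by a second factorization with shifted regions \cite[Theorem 4]{ms}, or by specializing variables in a suitable shape. Our induction needs only a new base case.

Call $(m,n)$ a \emph{border square} of $\la$ if $(m,n)\notin\la$ and either $\min(m,n)=1$ or $(m-1,n-1)\in\la$. Every square of the border strip $\la^*\setminus\la$ of \cite{bs} has this property. Given a border square, put
$$W=(P_{ij})_{1\leq i\leq m,\ 1\leq j\leq n}.$$
Conjugating $\la$ transposes $W$, so we may assume that $m\leq n$.

\begin{theorem}[{\cite[Theorem 3]{bs}}]\label{thm:rect}
Let $(m,n)$ be a border square of $\la$ with $t=n-m\geq0$. There exist matrices $U$ and $V$ over $R$, with $U$ upper unitriangular and $V$ lower unitriangular, for which
$$UWV=\bigl(\mathbf{0},\ \diag(A_{1,1+t},A_{2,2+t},\dots,A_{mn})\bigr),$$
where $\mathbf 0$ is the $m\times t$ zero matrix.
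\end{theorem}

\textbf{Proof.}
Induct on $m$, noting that $P_{mn}=A_{mn}=1$. If $m=1$, clear the other entries by subtracting multiples of the last column.

If $m>1$, apply Theorem~\ref{thm:hook} with $(r,s)=(m-1,n-1)$. This is a border square of $\nu$, since it is not in $\nu$, while $(r-1,s-1)\in\nu$ if $r>1$. Let $W^\nu$ be the corresponding $r\times s$ matrix. By \eqref{eq:hook}, equation~\eqref{eq:pivot} holds with $W$ and $W^\nu$ in place of $M$ and $M^\nu$. By induction,
$$U^\nu W^\nu V^\nu=\bigl(\mathbf 0,\ \diag(A^\nu_{1,1+t},\dots,A^\nu_{rs})\bigr)$$
with $U^\nu$ upper and $V^\nu$ lower unitriangular. Multiply \eqref{eq:pivot} by $\diag(U^\nu,1)$ and $\diag(V^\nu,1)$ as before, and use $A_{rs}A^\nu_{k,k+t}=A_{k,k+t}$ for $k\leq r$. $\ \Box$

\medskip
\textsc{Note.}
Stanley \cite[\S6]{st} asked for a conceptual reason why the SNF of $M$ consists of the leading terms of its diagonal entries. One answer is that the elimination only ever deletes terms. For $k\leq\rho$, once the rows and columns after the $k$th have been cleared, the remaining $k\times k$ block is $A_{kk}M^\nu$ with $\nu=\la\setminus\la(k,k)$. Its $(i,j)$ entry is the sum of those terms of $P_{ij}$ that are divisible by $x_{kk}$. The only such term of $P_{kk}$ is its leading term $A_{kk}$.

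\medskip
Finally, we recall the special case that motivated \cite{bs}. Let $\la$ be the staircase $(n-1,n-2,\dots,1)$, of rank $\rho=\lfloor n/2\rfloor$, and set every variable equal to $q$. Then $P_{11}$ becomes the $q$-Catalan number $\tilde C_n(q)$ of \cite{fh}, with $\tilde C_0(q)=\tilde C_1(q)=1$. Each $\la(i,j)$ is again a staircase, so $M$ becomes the Hankel matrix
$$\bigl[\tilde C_{n+2-i-j}(q)\bigr]_{i,j=1}^{\rho+1}.$$
Unitriangular matrices stay unitriangular under this substitution. The Hankel matrix therefore has the SNF
$$\diag\bigl(q^{\binom n2},q^{\binom{n-2}2},\dots,q^{\binom{n-2\rho}2}\bigr)$$
over $\zz[q]$, as found in \cite{bs}.

\end{document}
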